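\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Bun{{\rm Bun}}
\def\Gr{{\rm Gr}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\Res{{\rm Res}_{\mathbb C/\mathbb R}}
\def\Spec{{\rm Spec}\,}
\def\ad{{\rm ad}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}

\begin{document}

\title{On specializations of $G$-bundles on the twistor line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H60 (14M15, 14P05, 22E67)}

\begin{abstract}
We determine the topology of the stack of $G$-bundles on the twistor line for every connected real reductive group $G$. Its points form Kottwitz's set $B(G)$. Unlike in the $p$-adic case, the closure relations are not given by Newton and Kottwitz points. We describe them by a single inequality, in which the Newton points are corrected by the Kostant cascades of the anisotropic kernels of the two automorphism groups. We also prove the archimedean form of Mazur's inequality and its converse: we determine the non-empty Newton strata, and their closures, for the modifications of a basic bundle in any affine Schubert cell.
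\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The twistor line $X$ is the real conic without real points. It is the archimedean counterpart of the Fargues-Fontaine curve, and bundles on $X$ underlie the recent geometric approaches to the local Langlands correspondence for real groups, compare \cite{Ch} and \cite{CY2}.

Let $G$ be a connected reductive group over $\R$ and let $\Bun_G$ be the stack of $G$-bundles on $X$. The set $B(G)$ of isomorphism classes of such bundles is Kottwitz's set for the field $\R$, see \cite{Kot}, \cite{CY1}. As the set of real points of an algebraic stack it has a natural topology. We write $b\leq b'$ if $b'$ lies in the closure of $\{b\}$. Our first aim is to determine this order.

Over a $p$-adic field, the corresponding order is given by equality of Kottwitz points and dominance of Newton points. This was expected in \cite[III.2]{FS}, and was proved by Hansen \cite{Ha} for $\GL_n$ and by Viehmann \cite{V} in general. Over $\R$ the answer has to be different, since these invariants do not even separate points. For instance, there are three $E_8$-bundles for which both are trivial.

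By Section \ref{secinner} it is enough to treat quasi-split groups. Let $T\subset B$ be a maximal torus and a Borel subgroup over $\R$, let $\Delta$ be the set of simple absolute roots and let $\sigma$ be complex conjugation. We say that $I\subseteq\Delta$ is \emph{of compact type} if $\sigma$ acts on $I$ as $-w_I$, where $w_I$ is the longest element of the Weyl group of $I$. We then put $\sigma_I=w_I\sigma$ and
\begin{equation}\label{eqLambda}
\Lambda_I=\{\lambda\in X_*(T)\mid \langle\alpha,\lambda\rangle\equiv e(\alpha) \bmod 2\text{ for all }\alpha\in I\}\,/\,(1-\sigma_I)X_*(T).
\end{equation}
Here $e(\alpha)=1$, except that in each pair $\{\alpha,\sigma\alpha\}$ of adjacent simple roots we choose one member and give it the value $0$. The elements of $B(G)$ correspond bijectively to the pairs $(I,\lambda)$ with $\lambda\in\Lambda_I$ whose Newton point $\nu=\lambda+\sigma_I\lambda$ is dominant (Proposition \ref{propclass}). We denote them by $b(I,\lambda)$. The set $I$ is the anisotropic kernel of the reductive part of the automorphism group of the bundle.

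Let $C(I)$ be Kostant's cascade of strongly orthogonal roots for $I$. If $C(J)\subseteq C(I)$, we define the \emph{floor} $\lambda^-_J$ and the \emph{ceiling} $\lambda_J^+$ of $\lambda\in\Lambda_I$ by
\begin{equation}\label{eqfloor}
\lambda^{\pm}_J=\lambda-\sum_{\gamma\in C(I)\setminus C(J)}\frac{\langle\gamma,\lambda\rangle\mp1}{2}\,\gamma^{\vee}\in\Lambda_J .
\end{equation}
For example, the stable $\GL_2$-bundle of slope $1/2$ has $I=\Delta$. For $J=\emptyset$ its floor is $(0,1)$ and its ceiling is $(1,0)$. Given $I$ and $I'$ of compact type, there is a unique $J$ with $C(J)=C(I)\cap C(I')$. We call it their \emph{common tail}.

\begin{thm}\label{thm1}
Let $b=b(I,\lambda)$ and $b'=b(I',\lambda')$, and let $J$ be the common tail of $I$ and $I'$. Then $b\leq b'$ if and only if $\lambda'^-_J-\lambda^+_J$ is congruent modulo $(1-\sigma_J)X_*(T)$ to a (possibly empty) sum of coroots $\delta^{\vee}$, where each $\delta$ is a positive root outside the span of $J$.
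\end{thm}

For split adjoint groups the criterion becomes numerical. By twisting, this case covers all their inner forms, and in particular all real forms of $G_2$, $F_4$ and $E_8$. Let $\eta(I,I')$ be the sum of the coroots $\gamma^{\vee}$ for $\gamma$ in the symmetric difference of $C(I)$ and $C(I')$. Let $2\rho_I^{\vee}$ be the sum of the positive coroots for $I$.

\begin{cor}\label{corsplit}
Let $G$ be split and adjoint. Then $B(G)$ is the set of pairs $(I,\nu)$ where $w_I=-1$ on $I$ and $\nu\in2\rho_I^{\vee}+2X_*(T)$ is dominant and orthogonal to $I$. We have $(I,\nu)\leq(I',\nu')$ if and only if $\frac12\big(\nu'-\nu-\eta(I,I')\big)$ is a sum of positive coroots.
\end{cor}

For unitary groups one obtains majorization of slopes together with an inequality between signatures, see Example \ref{exunitary}.

The closure relations are known for the other projective lines over $\R$ and $\C$. Ramanathan \cite{Ram} shows that on $\PP^1_{\C}$ they are given by the dominance order, which is the case $G=\Res G'$ of Theorem \ref{thm1}. Nadler \cite{N} proves the analogous statement for the orbits of real polynomial loop groups on the affine Grassmannian, which correspond to bundles on $\PP^1_{\R}$. He uses the real affine Grassmannian, and as Chen and Yi point out in \cite{CY1}, this tool is not available for the twistor line. In \cite{CY1} and \cite{CY2} they parametrize $B(G)$, and match it with orbits on a twisted symmetric loop space and with tempiric parameters. For $\SL_n$, Henderson \cite{He} identifies certain strata in such a loop space with quiver varieties of type $D$. Thus the points of $B(G)$ are well understood, and we only derive their classification again in the coordinates that we need. To our knowledge the order on $B(G)$ has not been determined before.

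The two implications of Theorem \ref{thm1} have different proofs. To construct specializations we use closure relations between semi-infinite cells, as is done over $p$-adic fields in \cite[6]{V}. The harder part is to exclude all others, because semi-continuity of the Newton point is too weak. A specialization yields two generically transversal parabolic reductions, whose Levi quotients have automorphism groups that are compact modulo center. We remove the roots of the two cascades step by step. Compactness allows us to move a reduction of smallest degree until it agrees with a given reduction at one point. This forces certain matrix coefficients to vanish there, and the order of vanishing is exactly the difference between ceiling and floor (Proposition \ref{propkey}).

Our second aim is to describe the modifications of a basic bundle $\E_{b_0}$. For dominant $\mu$, each point $y$ of the affine Schubert cell $\Gr_{\mu}$ of $G_{\C}$ defines a modification $(\E_{b_0})_y$. The Newton stratum $\Gr^{b}_{\mu,b_0}$ is the set of $y$ for which it has class $b$. In the $p$-adic case the non-empty strata are indexed by a generalized Kottwitz set, see \cite[Cor.~A.10]{Rap} and \cite[5]{V}. The real analogue is the following.

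\begin{thm}\label{thm2}
Let $b_0=b(I_0,\lambda_0)$ be basic, let $b=b(I,\lambda)$, and let $J$ be the common tail of $I_0$ and $I$. Let $\mu$ be dominant. Then the following are equivalent.
\begin{enumerate}
\item $\Gr^{b}_{\mu,b_0}\neq\emptyset$.
\item $\lambda^+_J-(\lambda_0)^-_J$ is represented by a $J$-dominant cocharacter $\xi\leq\mu$.
\end{enumerate}
Furthermore, the closure of $\Gr^{b}_{\mu,b_0}$ in $\Gr_{\mu}$ is the union of the $\Gr^{b'}_{\mu,b_0}$ with $b'\geq b$.
\end{thm}

Both theorems are deduced from Theorem \ref{thmmain}, which treats specializations and modifications together.

\section{Background}

\subsection{Notation}\label{secnot}
We have $X_{\C}=\PP^1_{\C}$, with conjugation $t\mapsto-1/\bar t$ on points. Let $k=\R(X)$, $O=\C[\![t]\!]$ and $K=\C(\!(t)\!)$. For each closed point $x\in X$ we choose a coordinate $t$ as above that vanishes at a complex point over $x$. This identifies the completed local ring at $x$ with $O$. We fix one closed point $\infty$.

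Outside Section \ref{secinner}, the group $G$ is quasi-split. Let $\Phi\supset\Phi^+\supset\Delta$ be the absolute roots, the positive roots and the simple roots, and let $U$ be the unipotent radical of $B$. A $\sigma$-stable subset $I\subseteq\Delta$ defines opposite parabolic subgroups $P_I=L_IU_I$ and $P_I^-=L_IU_I^-$ over $\R$. We denote the roots and the Weyl group of $L_I$ by $\Phi_I$ and $W_I$. Let $N_I\subset X_*(T)$ be the monoid generated by the $\delta^{\vee}$ with $\delta\in\Phi^+\setminus\Phi_I$. It is stable under $W_I$ and $\sigma$.

We write $\xi\leq\xi'$ if $\xi'-\xi$ is a sum of positive coroots. For dominant $\mu$ let $\Omega(\mu)$ be the set of cocharacters whose dominant conjugate is $\leq\mu$. If $\xi\in\Omega(\mu)$ and $\langle\alpha,\xi\rangle>0$ for some $\alpha\in\Phi$, then $\xi-\alpha^{\vee}\in\Omega(\mu)$.

\begin{lemma}\label{lemcomb}
Let $\xi\in X_*(T)$ be $J$-dominant. Then $\xi\leq\mu$ if and only if $\xi\in\Omega(\mu)-N_J$.
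\end{lemma}
\begin{proof}
One implication is clear. If $\xi\leq\mu$, write $\xi=\xi'-\delta_1^{\vee}-\dots-\delta_n^{\vee}$ with $\xi'\in\Omega(\mu)$, $\delta_i\in\Phi^+$ and $n$ minimal. No $\delta_i^{\vee}+\delta_j^{\vee}$ is a coroot, so $\langle\delta_i,\delta_j^{\vee}\rangle\geq0$ for all $i,j$. If $\delta_i\in\Phi_J$, we obtain $\langle\delta_i,\xi'\rangle\geq2$ and thus $\xi'-\delta_i^{\vee}\in\Omega(\mu)$. This contradicts minimality.
\end{proof}

\subsection{Bundles on the twistor line}\label{secbundles}
Let $H$ be a connected linear algebraic group over $\R$, and let $B(H)$ be the set of isomorphism classes in $\Bun_H(\R)$. A subset is open if its preimage in $S(\R)$ is open for every family of $H$-bundles over an $\R$-scheme $S$ of finite type. With this definition, morphisms of algebraic stacks induce continuous maps on real points, and smooth morphisms between the stacks that occur here induce open maps, see \cite[2]{Ce}. For an open continuous map, taking preimages commutes with taking closures.

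The field $k$ has cohomological dimension one. By Steinberg's theorem \cite[III.2]{Se} we have $H^1(k,H)=1$, so $H$-bundles are generically trivial. An $H$-bundle $\E$ with a generic trivialization is the same as a family $g_x\in H(K)/H(O)$, indexed by the closed points and trivial for almost all of them. A representative of $g_x$ is a trivialization of $\E$ over the formal disc at $x$. Given one, the modification $\E_y$ at $x$ for $y\in\Gr_H=H(K)/H(O)$ is obtained on replacing $g_x$ by $g_xy$. The map $y\mapsto\E_y$ is continuous on every subvariety $Z\subset\Gr_H$ of finite type, since it comes from a morphism $\Res Z\rightarrow\Bun_H$. Unless we say otherwise, we modify at $\infty$.

Let $\Gr_{\mu}$ be the $G(O)$-orbit of $t^{-\mu}$ and let $\Gr_{\leq\mu}$ be its closure. Their points define the modifications of type $\mu$ and of type $\leq\mu$. Both projections from the Hecke stack of type $\mu$ to $\Bun_G$ are smooth. Hence the modifications of type $\mu$ of the members of an open subset of $B(G)$ form an open subset.

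Let $H$ be reductive. By Grothendieck's theorem \cite{Gro}, $\E_{\C}$ is induced from $\mathcal O(1)$ by a cocharacter $\nu$ that is unique up to conjugation, the Newton point. The bundle $\E$ is \emph{basic} if $\nu$ is central. Then $H^1(X,\ad\,\E)=0$, so $\Spec\R\rightarrow\Bun_H$ is smooth and $\{\E\}$ is open in $B(H)$. The associated $H_{\ad}$-bundle is geometrically trivial, and is therefore pulled back from $\R$. Thus the automorphism group scheme of $\E$ is $H_{\E}\times X$ for an inner form $H_{\E}$ of $H$. Twisting by $\E$ identifies $\Bun_H$ with $\Bun_{H_{\E}}$. Reductions of $\E$ to a parabolic subgroup $Q$ correspond to $\R$-morphisms from $X$ to the variety of parabolic subgroups of $H_{\E}$ of the type of $Q$. We call $\E$ \emph{definite} if it is basic and the derived group of $H_{\E}$ is compact.

For a real torus $S$ and $\lambda\in X_*(S)$, let $\E_{\lambda}$ be the modification of the trivial $S$-bundle by $t^{-\lambda}$. Its Newton point is $\lambda+\sigma\lambda$.

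\begin{lemma}\label{lemtorus}
The map $\lambda\mapsto\E_{\lambda}$ induces an isomorphism $X_*(S)/(1-\sigma)X_*(S)\cong B(S)$, independent of the point at which we modify. If $S$ is anisotropic, $\E_{\lambda}$ is the constant torsor with cocycle $\lambda(-1)$.
\end{lemma}
\begin{proof}
Every real torus is a product of copies of $\mathbb G_m$, $\Res\mathbb G_m$ and the circle group $S^1$. For the first two the assertion describes ${\rm Pic}(X)$ and ${\rm Pic}(\PP^1_{\C})$. The norm ${\rm Pic}(\PP^1_{\C})\rightarrow{\rm Pic}(X)$ is injective, so $H^1(X,S^1)=H^1(\R,S^1)=\Z/2$. For a generator $\lambda$ of $X_*(S^1)$, the bundle $\E_{\lambda}$ is the image of $\mathcal O(\pm1)$ under $\Res\mathbb G_m/\mathbb G_m\cong S^1$. It is non-trivial because $\mathcal O(1)$ does not descend to $X$.
\end{proof}

\subsection{Inner forms}\label{secinner}
The map $B(G)\rightarrow B(G_{\ad})$ need not be injective on connected components, so we cannot pass to the adjoint group. We enlarge the center instead.

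\begin{lemma}\label{leminner}
Let $G$ be any connected reductive group over $\R$. There is an embedding $G\subseteq G'$ into a connected reductive group with the same derived group, such that $B(G)\rightarrow B(G')$ is an open and closed embedding, and such that $G'=G^*_{\E}$ for a basic bundle $\E$ under a quasi-split group $G^*$.
\end{lemma}
\begin{proof}
Let $Z$ be the center of $G$. Choose an equivariant surjection $M\rightarrow X^*(Z)$ that is also surjective on $\sigma$-anti-invariants, where $M$ is a sum of copies of the regular lattice and of the sign lattice. Let $Z'$ be the torus with character group $M$. Put $G'=(G\times Z')/Z$ and $D=G'/G=Z'/Z$. We have $\hat H^0(M)=0$, and $\hat H^{-1}(M)\rightarrow\hat H^{-1}(X^*(Z))$ is onto. Hence $\hat H^0(X^*(D))=0$. Thus $D$ has no factor $\mathbb G_m$, the group $D(\R)$ is connected, and $Z'(\R)\rightarrow D(\R)$ is surjective.

The stack $\Bun_G$ is the fiber of $\Bun_{G'}\rightarrow\Bun_D$ over the trivial bundle. Since $\Spec\R\rightarrow\Bun_D$ is smooth and $B(D)$ is discrete, $B(G)\rightarrow B(G')$ is open with closed image. It is injective because $Z'(\R)$ acts on every $G'$-bundle and permutes the trivializations of the associated $D$-bundle transitively.

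Let $G^*$ be the quasi-split inner form of $G'$. Its center is a torus, so $G^*(K)\rightarrow G^*_{\ad}(K)$ is onto. Therefore the constant $G^*_{\ad}$-bundle defining $G'$ lifts to a $G^*$-bundle $\E$.
\end{proof}

The resulting embedding $B(G)\rightarrow B(G^*)$ preserves basic bundles and is compatible with modifications of a given type. Hence our results for $G^*$ give those for $G$.

\section{Definite bundles and parabolic reductions}

\subsection{Cascades}
Let $I\subseteq\Delta$, and let $\theta$ be the highest root of a connected component of $I$. Put $I^{\theta}=\{\alpha\in I\mid\langle\alpha,\theta^{\vee}\rangle=0\}$. The cascade is defined by $C(\emptyset)=\emptyset$ and $C(I)=\{\theta\}\cup C(I^{\theta})$. Its elements are pairwise strongly orthogonal, and $w_I=\prod_{\gamma\in C(I)}s_{\gamma}$, see \cite{Kos}. Each $\gamma\in C(I)$ is the highest root of its support, and the cascade of this support is contained in $C(I)$. Any two of these supports are nested or orthogonal.

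We call $J$ a \emph{tail} of $I$ if $C(J)\subseteq C(I)$, that is, if $J$ arises from $I$ by iterating $I\mapsto I^{\theta}$. In this case let
$$\eta_{I/J}=\sum_{\gamma\in C(I)\setminus C(J)}\gamma^{\vee}.$$
The common tail $J$ of $I$ and $I'$ is the union of the supports of the elements of $C(I)\cap C(I')$, and $\eta(I,I')=\eta_{I/J}+\eta_{I'/J}$.

If $I$ is of compact type, so are its components, and they are $\sigma$-stable. From $w_I=s_{\theta}w_{I^{\theta}}$ we see that all tails of $I$ are of compact type and that $\sigma$ fixes every element of $C(I)$.

\begin{definition}\label{defsmall}
Let $I,I'$ be of compact type. A tail $J'\neq I'$ of $I'$ is \emph{adapted to $I$} if $h=\eta_{I'/J'}$ satisfies $\langle\alpha,h\rangle\in\{0,1,2\}$ for all $\alpha\in\Phi_{I'}\cap\Phi^+$, and $\langle\alpha,h\rangle=0$ for all $\alpha\in I\cap I'$.
\end{definition}

In this situation $C(I)\cap C(J')=C(I)\cap C(I')$. Indeed, $h$ vanishes on $C(I)\cap C(I')$ and has value $2$ on $C(I')\setminus C(J')$.

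\begin{lemma}\label{lemcases}
Let $I\neq I'$ be of compact type. After exchanging $I$ and $I'$ if necessary, one of the following holds.
\begin{enumerate}
\item $I'$ has a tail adapted to $I$.
\item Some component $\{\alpha\}$ of $I$ is properly contained in a component of $I'$ whose highest root $\theta$ satisfies $\langle\alpha,\theta^{\vee}\rangle=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a $\sigma$-stable component of $\Delta$ and its connected subsets of compact type with at least two elements. If $\sigma$ acts trivially, these are the subdiagrams of type $B_n$, $C_n$, $D_{2n}$, $E_7$, $E_8$, $F_4$ or $G_2$. Otherwise they are the symmetric subdiagrams in type $A$, the $D_{2n+1}$ with $n\geq1$ containing the two exchanged nodes in type $D$, and $A_3\subset A_5\subset E_6$ in type $E_6$. They are totally ordered by inclusion, with the exception of $B_3$ and $C_3$ in $F_4$. In a proper inclusion between two of them, the smaller is orthogonal to the highest root of the larger, with the exceptions $B_{n-1}\subset B_n$ and $B_3\subset F_4$.

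Suppose that $B_3\subset F_4$ is a component of $I$ and that $C_3$ in the same $F_4$ is a component of $I'$. The highest root $\theta$ of $C_3$ is orthogonal to $I\cap I'$, so $I'^{\theta}$ is adapted to $I$.

If this does not occur in either order, choose a set $I'_0$ that is maximal among the components of $I$ or $I'$ that are not components of both. Say $I'_0\subseteq I'$, and let $\theta$ be its highest root. Every component of $I$ meeting $I'_0$ is properly contained in it. If all of them are orthogonal to $\theta$, then $I'^{\theta}$ is adapted to $I$. Otherwise let $I_0$ be one that is not. If $I_0$ has one element, (2) holds. If not, $I_0\subset I_0'$ is $B_{n-1}\subset B_n$ or $B_3\subset F_4$, and $I\cap I_0'=I_0$. In the usual coordinates the cascade of $I'_0$ begins with $e_1+e_2$ and $e_1-e_2$. Removing these two roots gives a tail with $h=2e_1$, which is adapted to $I$.
\end{proof}

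\subsection{The points of $\Bun_G$}
Let $\gamma$ be the highest root of a connected set of compact type. As $\sigma\gamma=\gamma$, there is a root homomorphism $\varphi_{\gamma}:\SL_2\rightarrow G$ over $\R$. Let $c_{\gamma}=\varphi_{\gamma}(c)^{\pm1}$, where $c=\frac1{\sqrt2}\left(\begin{smallmatrix}1&i\\i&1\end{smallmatrix}\right)$ and where the sign will be chosen below. Then $c_{\gamma}^{-1}\sigma(c_{\gamma})=c_{\gamma}^{-2}$ represents $s_{\gamma}$.

For $I$ of compact type let $c_I=\prod_{\gamma\in C(I)}c_{\gamma}$. Then $T_I=c_ITc_I^{-1}$ is a real maximal torus of $L_I$. We use $c_I$ to identify $X_*(T_I)$ with $X_*(T)$, so that complex conjugation acts by $\sigma_I$. All roots of $T_I$ in $L_I$ are imaginary. Let $\varepsilon_I:\Z\Phi_I\rightarrow\Z/2$ be the homomorphism that is $0$ on compact and $1$ on non-compact roots.

\begin{lemma}\label{lemsigns}
We have $\varepsilon_I(\gamma)=1$ for $\gamma\in C(I)$. The signs can be chosen such that $\varepsilon_I=e$ on $I$ for every $I$ of compact type.
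\end{lemma}
\begin{proof}
Let $\theta$ be the highest root of a component of $I$. It is long in that component, so $\varphi_{\theta}(\SL_2)$ commutes with the derived group of $L_{I^{\theta}}$. Hence $\varepsilon_I(\theta)=1$, and $\varepsilon_I$ restricts to $\varepsilon_{I^{\theta}}$. This gives the first assertion and reduces the second to connected $I$.

We use induction on $|I|$, the case $|I|=1$ being clear. By induction $\varepsilon_I=e$ on $I^{\theta}$. Inverting $c_{\theta}$ replaces $\varepsilon_I$ by $\varepsilon_I\circ s_{\theta}$, which changes the value on each element of $I\setminus I^{\theta}$. So we can achieve the required value on one such element. There is a second one only if $I$ is of type $A$. Then $\sum_{\alpha\in I}e(\alpha)\equiv1=\varepsilon_I(\theta)$, so the value on the second one is also correct.
\end{proof}

We fix such signs. Let $\Pi_I=X_*(T)/(1-\sigma_I)X_*(T)$. For $\lambda\in\Pi_I$ let $\F_{I,\lambda}$ be the $L_I$-bundle induced from the $T_I$-bundle $\E_{\lambda}$. Its Newton point $\nu_I(\lambda)=\lambda+\sigma_I\lambda$ is central in $L_I$, so it is basic. By Lemma \ref{lemtorus}, its automorphism group is the twist of $L_I$ by $\lambda_{\ad}(-1)$. In this twist a root $\alpha$ is compact if and only if $\langle\alpha,\lambda\rangle\equiv\varepsilon_I(\alpha)$. Thus $\F_{I,\lambda}$ is definite if and only if $\lambda$ lies in the subset $\Lambda_I\subseteq\Pi_I$ of \eqref{eqLambda}.

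\begin{lemma}\label{lemdefinite}
Let $I$ be $\sigma$-stable and let $\F$ be a definite $L_I$-bundle. Then $I$ is of compact type, and $\F\cong\F_{I,\lambda}$ for a unique $\lambda\in\Pi_I$.
\end{lemma}
\begin{proof}
Let $H$ be the automorphism group of $\F$. Conjugation acts on the Dynkin diagram of a compact group by the opposition involution, and this action is the same for all inner forms. So $I$ is of compact type. We have $\F/T_I=Y\times X$ for an affine real variety $Y$. Hence the reductions of $\F$ to $T_I$ are the points of $Y(\R)$. Since $\sigma_I=-1$ on $\Phi_I$, these are the pairs of a real maximal torus of $H$ and a Borel subgroup of $H_{\C}$ containing it. They form a single orbit under $H(\R)$. Now apply Lemma \ref{lemtorus}.
\end{proof}

\begin{lemma}\label{lemsplit}
Let $J$ be of compact type and contained in a $\sigma$-stable set $M$. Let $\lambda\in\Pi_J$ be such that $\nu_J(\lambda)$ is $M$-dominant (resp.~$M$-anti-dominant). Then every bundle under $P_J\cap L_M$ (resp.~$P_J^-\cap L_M$) with Levi quotient $\F_{J,\lambda}$ is induced from $\F_{J,\lambda}$.
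\end{lemma}
\begin{proof}
The twist of the unipotent radical by $\F_{J,\lambda}$ is filtered by vector bundles that over $\C$ are sums of line bundles of non-negative degree. Their $H^1$ vanishes.
\end{proof}

\begin{prop}\label{propclass}
Let $b(I,\lambda)$ be the class of $\F_{I,\lambda}\times^{L_I}G$. Then $(I,\lambda)\mapsto b(I,\lambda)$ is a bijection from the set of pairs with $I$ of compact type, $\lambda\in\Lambda_I$ and $\nu_I(\lambda)$ dominant to $B(G)$.
\end{prop}
\begin{proof}
Let $\E$ have dominant Newton point $\nu$, and let $M=\{\alpha\in\Delta\mid\langle\alpha,\nu\rangle=0\}$. By uniqueness, the Harder-Narasimhan reduction of $\E_{\C}$ to $P_M$ descends to $X$. Its Levi quotient $\F_M$ is basic. Let $H$ be the automorphism group of $\F_M$. A minimal real parabolic subgroup of $H$ defines a constant reduction of $\F_M$ to some $P_I\cap L_M$. The Levi quotient of this reduction is definite with Newton point $\nu$. By Lemmas \ref{lemdefinite} and \ref{lemsplit}, $\E$ has class $b(I,\lambda)$ for some $\lambda\in\Lambda_I$.

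Conversely, if $\E$ has class $b(I,\lambda)$, then $\F_M\cong\F_{I,\lambda}\times^{L_I}L_M$. Its natural reduction to $P_I\cap L_M$ is constant, and corresponds to a real parabolic subgroup of $H$. This subgroup is minimal because $\F_{I,\lambda}$ is definite. As minimal parabolic subgroups are conjugate under $H(\R)$, the pair $(I,\lambda)$ is determined by $\E$.
\end{proof}

\begin{remark}\label{remtop}
Only finitely many classes have a given Newton point, and the Newton point is bounded in families of finite type. Hence every point of $B(G)$ has a finite open neighborhood, and the relation $\leq$ determines the topology.
\end{remark}

\subsection{Floors and ceilings}
Let $\lambda\in\Lambda_I$ and let $J$ be a tail of $I$. By Lemma \ref{lemsigns}, $\langle\gamma,\lambda\rangle$ is odd for $\gamma\in C(I)$, so the coefficients in \eqref{eqfloor} are integers. For $\xi\in X_*(T)$ we have
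$$\sigma_I\xi=\sigma_J\xi-\sum_{\gamma\in C(I)\setminus C(J)}\langle\gamma,\xi\rangle\gamma^{\vee}.$$
Therefore changing $\lambda$ by $(1-\sigma_I)\xi$ changes $\lambda_J^{\pm}$ by $(1-\sigma_J)\xi$, and $\lambda^{\pm}_J\in\Lambda_J$ is well-defined. Floors and ceilings are transitive for chains of tails, and
\begin{equation}\label{eqnewtonpm}
\lambda_J^+-\lambda_J^-=\eta_{I/J},\qquad\nu_J(\lambda_J^{\pm})=\nu_I(\lambda)\pm\eta_{I/J}.
\end{equation}

\begin{lemma}\label{lemfloor}
The bundle $\F_{I,\lambda}$ has a reduction to $P_J\cap L_I$ with Levi quotient $\F_{J,\lambda_J^-}$, and a reduction to $P_J^-\cap L_I$ with Levi quotient $\F_{J,\lambda_J^+}$.
\end{lemma}
\begin{proof}
By transitivity we may assume $J=I^{\theta}$. The real group $H=T_J\cdot\varphi_{\theta}(\SL_2)$ has semisimple rank one and contains $T_I=c_{\theta}T_Jc_{\theta}^{-1}$. Since $2\theta^{\vee}\in(1-\sigma_I)X_*(T)$, we can represent $\lambda$ by a cocharacter with $\langle\theta,\lambda\rangle=\pm1$. It is then equal to one of the two cocharacters $\lambda^{\pm}$ given by \eqref{eqfloor}. We view them as cocharacters of $T_J$.

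The $H$-bundle induced from the $T_I$-bundle $\E_{\lambda}$ is the modification of the trivial bundle by $y=c_{\theta}t^{-\lambda}$. This point lies on the minuscule Schubert variety $\PP^1\subset\Gr_H$ whose $T_J$-fixed points are $t^{-\lambda^+}$ and $t^{-\lambda^-}$, and it differs from both. Hence $y\in U_{\theta}(\C)t^{-\lambda^-}$ and $y\in U_{-\theta}(\C)t^{-\lambda^+}$, where $U_{\pm\theta}$ are the root groups. This gives reductions to $T_JU_{\theta}\subset P_J$ and to $T_JU_{-\theta}\subset P_J^-$ with the stated Levi quotients.
\end{proof}

\begin{remark}
Floors and ceilings are real analogues of the best integral approximations of a Newton point in \cite{HV}. The sum of the cascade coroots is also known as a minimal degree of rational curves through two general points of a flag variety, see \cite{Ba}. We use neither result.
\end{remark}

\section{Semi-infinite cells}

For $I$ of compact type and $\lambda\in\Pi_I$, let $S(I,\lambda)\subseteq B(G)$ be the set of bundles having a reduction to $P_I$ with Levi quotient $\F_{I,\lambda}$. If $\lambda\in\Lambda_I$ and $\nu_I(\lambda)$ is dominant, then $S(I,\lambda)=\{b(I,\lambda)\}$ by Lemma \ref{lemsplit}. Part (3) of the next proposition is the closure relation for semi-infinite orbits of \cite{MV}, transported to $B(G)$.

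\begin{prop}\label{propcells}
Let $I$ be of compact type and $\lambda\in\Pi_I$.
\begin{enumerate}
\item If $\lambda\in\Lambda_I$ and $J$ is a tail of $I$, then $S(I,\lambda)\subseteq S(J,\lambda_J^-)$ and $S(J,\lambda_J^+)\subseteq\overline{S(I,\lambda)}$.
\item If $\xi\in\Omega(\mu)$, every element of $S(I,\lambda)$ has a modification of type $\leq\mu$ in $S(I,\lambda+\xi)$.
\item If $n\in N_I$, then $S(I,\lambda+n)\subseteq\overline{S(I,\lambda)}$.
\end{enumerate}
\end{prop}
\begin{proof}
The first inclusion in (1) is Lemma \ref{lemfloor}. For the second we may assume $J=I^{\theta}$. Let $\F^+$ be the $L_I$-bundle induced from $\F_{J,\lambda_J^+}$. Contract the second reduction of Lemma \ref{lemfloor} to its Levi quotient, using a real cocharacter. This shows that $\F^+$ lies in the closure of $\F_{I,\lambda}$ in $B(L_I)$. The morphism $\Bun_{P_I}\rightarrow\Bun_{L_I}$ is smooth. So every $P_I$-bundle with Levi quotient $\F^+$ lies in the closure of the set of those with Levi quotient $\F_{I,\lambda}$. Finally, $\nu_J(\lambda_J^+)=\nu_I(\lambda)+\theta^{\vee}$ is $I$-dominant. By Lemma \ref{lemsplit}, every $P_J$-bundle with Levi quotient $\F_{J,\lambda_J^+}$ therefore induces a $P_I$-bundle with Levi quotient $\F^+$.

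For (2) and (3), trivialize the given $P_I$-bundle on the formal disc at $\infty$, compatibly with the $T_I$-structure of its Levi quotient. Modifying by a point of $U_I(K)t^{-\xi}$ with $\xi\in X_*(T_I)$ then adds $\xi$ to the class of the Levi quotient. This proves (2). In (3) we may assume $n=\delta^{\vee}$ with $\delta\in\Phi^+\setminus\Phi_I$. Let $u_{\pm\delta}$ parametrize the root groups for $T_I$, and modify $\E\in S(I,\lambda+\delta^{\vee})$ by $y_a=u_{-\delta}(at^{-1})$ for $a\in\C$. For $a\neq0$, a computation in $\SL_2$ shows $y_a\in u_{\delta}(K)t^{\delta^{\vee}}G(O)$. Thus $\E_{y_a}\in S(I,\lambda)$ for $a\neq0$, while $\E_{y_0}=\E$.
\end{proof}

\section{Transversal reductions}

In this section we fix a dominant $\mu$. We put $\mu_{\infty}=\mu$ and $\mu_x=0$ for $x\neq\infty$.

\subsection{A relation between bundles for Levi subgroups}
For a dominant character $\omega$ let $V_{\omega}$ be the irreducible representation of $G_{\C}$ of highest weight $\omega$. Let $p_I$ be its $T$-equivariant projector onto the weight spaces for $\omega-\Z I$. It commutes with $L_I$, and
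\begin{equation}\label{eqproj}
p_Ip_{I'}=p_{I\cap I'},\qquad up_I=p_I\quad(u\in U_I),\qquad p_Iu=p_I\quad(u\in U_I^-).
\end{equation}
Let $\deg:G(K)\rightarrow\pi_1(G)$ be the homomorphism that sends $t^{\xi}$ to the class of $\xi$ and is trivial on $G(O)$ and on unipotent elements.

\begin{definition}\label{deflink}
Let $I,I'$ be $\sigma$-stable, $\F$ an $L_I$-bundle and $\F'$ an $L_{I'}$-bundle. We write $\F\preceq\F'$ if they have generic trivializations, with associated families $(l_x)$ and $(l'_x)$, such that for every closed point $x$
\begin{enumerate}
\item $\deg l'_x-\deg l_x$ is the class of $\mu_x$, and
\item for all dominant $\omega$, the operator $a_{x,\omega}=t^{\langle\omega,\mu_x\rangle}\,l_x'^{-1}\,p_{I\cap I'}\,l_x$ on $V_{\omega}\otimes K$ preserves $V_{\omega}\otimes O$.
\end{enumerate}
\end{definition}

These operators are Pl\"ucker data of the kind attached to two generically transversal reductions in the theory of Zastava spaces \cite{BFGM}. We keep only these data and forget the $G$-bundle.

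\begin{remark}\label{remdual}
Transposing $a_{x,\omega}$ shows that $\F\preceq\F'$ holds for $B$ and $\mu$ if and only if $\F'\preceq\F$ holds for the opposite Borel subgroup and $-\mu$. This symmetry exchanges $P_I$ with $P_I^-$, and the two reductions of Lemma \ref{lemfloor} with each other.
\end{remark}

\begin{prop}\label{propstart}
Let $\E\in S(I,\lambda)$ and $b'=b(I',\lambda')$. Assume that some modification of type $\leq\mu$ of $\E_{b'}$ lies in the closure of $\{\E\}$. Then $\F_{I,\lambda}\preceq\F_{I',\lambda'}$.
\end{prop}
\begin{proof}
We begin with the analogue of the charts of \cite[V.3]{FS}. Consider a $P_{I'}^-$-bundle with Levi quotient $\F'=\F_{I',\lambda'}$. Over $\C$, the vector bundle associated with ${\rm Lie}\,G/{\rm Lie}\,P^-_{I'}$ is filtered by line bundles of degrees $\langle\alpha,\nu_{I'}(\lambda')\rangle\geq0$. So it is globally generated and has no $H^1$, and $\Bun_{P^-_{I'}}\rightarrow\Bun_G$ is smooth at this point. Since $\{\F'\}$ is open, the $G$-bundles having such a reduction form an open neighborhood of $b'$. Their modifications of type $\leq\mu$ form an open set, which by assumption contains $\E$. Hence $\E$ is a modification of type $\leq\mu$ of a bundle $\E_1$ having a reduction to $P^-_{I'}$ with Levi quotient $\F'$.

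This reduction is a smooth real point of the scheme of reductions of $\E_1$. By global generation, evaluation at a complex point $z$ not over $\infty$ is dominant on the component through it. Nearby real points are Zariski dense in this component, and their Levi quotient is still $\F'$. So we may assume that at $z$, and hence generically, the reduction is in the open relative position to the given $P_I$-reduction of $\E$. The group $P_I\cap P_{I'}^-$ is connected. Thus there is a common generic trivialization of $\E$ and $\E_1$ in which both reductions are standard.

Now $\E$ is given by a family $(u_xl_x)$ in $U_I(K)L_I(K)$, and $\E_1$ by a family $(u'_xl'_x)$ in $U^-_{I'}(K)L_{I'}(K)$. The element $y_x=(u'_xl'_x)^{-1}u_xl_x$ represents a point of $\Gr_{\leq\mu_x}$. This gives condition (1), and shows that $t^{\langle\omega,\mu_x\rangle}y_x$ preserves $V_{\omega}\otimes O$. By \eqref{eqproj} we have $p_{I'}y_xp_I=l_x'^{-1}p_{I\cap I'}l_x$, which gives (2).
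\end{proof}

\begin{lemma}\label{lemrestrict}
Let $\F\preceq\F'$ be as in Definition \ref{deflink}.
\begin{enumerate}
\item If $\F'$ is basic and has a reduction to $P^-_M\cap L_{I'}$ with Levi quotient $\F_1$, for some $M\subseteq I'$, then $\F\preceq\F_1$.
\item If $\F$ is basic and has a reduction to $P_M\cap L_I$ with Levi quotient $\F_1$, for some $M\subseteq I$, then $\F_1\preceq\F'$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Remark \ref{remdual} it is enough to prove (1). In the given trivialization, the reduction is a $k$-point of $L_{I'}/(P_M^-\cap L_{I'})$. The real points of the automorphism group of $\F'$ are Zariski dense in it. After applying one of them to the reduction, we may assume that this $k$-point lies in the big cell. So it is represented by some $y\in(U\cap L_{I'})(k)$. Write $y=uv$ with $u\in U_{I\cap I'}(k)$ and $v\in(U\cap L_{I\cap I'})(k)$. By \eqref{eqproj}, replacing $l'_x$ by $y^{-1}l'_x$ and $l_x$ by $v^{-1}l_x$ changes neither $a_{x,\omega}$ nor the degrees. Thus we may assume that the reduction is generically standard.

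Choose representatives $l'_x=u'_xm_x$ with $u'_x\in U_M^-(K)$ and $m_x\in L_M(K)$. Then $(m_x)$ defines $\F_1$, we have $\deg m_x=\deg l'_x$, and
\begin{equation}\label{eqrestrict}
t^{\langle\omega,\mu_x\rangle}\,m_x^{-1}\,p_{I\cap M}\,l_x=p_M\,a_{x,\omega}
\end{equation}
preserves $V_{\omega}\otimes O$.
\end{proof}

\subsection{From ceilings to floors}
Lemmas \ref{lemfloor} and \ref{lemrestrict} allow us to replace the right hand side of a relation $\F\preceq\F'$ by a ceiling. For an adapted tail we can replace it by the floor.

\begin{prop}\label{propkey}
Let $\lambda\in\Lambda_I$ and $\lambda'\in\Lambda_{I'}$ with $\F_{I,\lambda}\preceq\F_{I',\lambda'}$.
\begin{enumerate}
\item If $J'$ is a tail of $I'$ adapted to $I$, then $\F_{I,\lambda}\preceq\F_{J',\lambda'^-_{J'}}$.
\item If $J$ is a tail of $I$ adapted to $I'$, then $\F_{J,\lambda^+_J}\preceq\F_{I',\lambda'}$.
\end{enumerate}
\end{prop}
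\begin{proof}
Again it is enough to prove (1). Write $\F=\F_{I,\lambda}$, $\F'=\F_{I',\lambda'}$, $L=L_{I'}$ and $h=\eta_{I'/J'}$. Let $M=\{\alpha\in I'\mid\langle\alpha,h\rangle=0\}$. This set is $\sigma$-stable and contains $J'$ and $I\cap I'$. Put $Q=P_M\cap L$ and $Q^-=P_M^-\cap L$. Let $\dot w\in L(\R)$ represent the product of the $s_{\gamma}$ for $\gamma\in C(I')\setminus C(J')$. It sends $h$ to $-h$, so $\dot wQ\dot w^{-1}=Q^-$.

Let $\F^{\pm}$ be the $L_M$-bundle induced from $\F_{J',\lambda'^{\pm}_{J'}}$. By \eqref{eqnewtonpm} both are basic. By \eqref{eqnewtonpm} and Lemma \ref{lemtorus}, $\F^-$ is isomorphic to the modification of $\F^+$ by the central element $t^h$ at any closed point. By Lemmas \ref{lemfloor} and \ref{lemsplit}, $\F'$ has a reduction to $Q^-$ with Levi quotient $\F^+$.

Let $H$ be the automorphism group of $\F'$, and let $\mathcal P$ be its variety of parabolic subgroups of the common type of $Q$ and $Q^-$. The above reduction is a morphism $f^-:X\rightarrow\mathcal P$. Fix trivializations as in Definition \ref{deflink}. The reduction of $\F'$ to $Q$ that is generically standard is a second morphism $f:X\rightarrow\mathcal P$. Fix a closed point $x_0\neq\infty$, and let $z_0$ be the chosen complex point above it.

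\smallskip
\noindent{\it Claim 1.} We can choose $f^-$, with Levi quotient $\F^+$, such that $f^-(z_0)=f(z_0)$ and such that $f$ and $f^-$ are generically opposite.
\smallskip

Since the derived group of $H$ is compact, $H(\R)$ acts transitively on $\mathcal P(\C)$, and every point of $\mathcal P(\C)$ is opposite to its complex conjugate. By the first fact we can achieve $f^-(z_0)=f(z_0)$. By the second, $f(z_0)$ is then opposite to $f^-(\sigma z_0)$. So the pairs $(z,z')$ with $f(z)$ opposite to $f^-(z')$ form a non-empty Zariski open subset of $\PP^1\times\PP^1$. The rotations $r$ about $z_0$ form a circle of real automorphisms of $X$, and all but finitely many of their graphs meet this subset. We replace $f^-$ by $f^-\circ r$ for such an $r$ close to the identity. As $\{\F^+\}$ is open, the Levi quotient does not change. This proves Claim 1.

By Claim 1, changing the trivialization of $\F'$ by a suitable element of $(U_M\cap L)(k)$ makes $f^-$ generically standard as well. This does not affect $a_{x,\omega}$, because $U_M\subseteq U_{I\cap I'}$. Choose representatives $l'_x=u'_xm_x$ as in the proof of Lemma \ref{lemrestrict}. The family $(m_x)$ defines $\F^+$, and \eqref{eqrestrict} holds.

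\smallskip
\noindent{\it Claim 2.} The operator $p_M\,a_{x_0,\omega}$ is divisible by $t^{\langle\omega,h\rangle}$.
\smallskip

Write $l'_{x_0}=qg^{-1}$ with $q\in Q(K)$ and $g\in L(O)$. Since $I\cap I'\subseteq M$ and $Q$ preserves $p_MV_{\omega}$, the image of $a_{x_0,\omega}$ lies in $g(p_MV_{\omega}\otimes K)$. Therefore
$$p_M\,a_{x_0,\omega}=(p_M\,g\,p_M)\,g^{-1}a_{x_0,\omega},$$
and it is enough to show that $p_Mgp_M$ is divisible by $t^{\langle\omega,h\rangle}$. In the trivialization over the formal disc given by $l'_{x_0}$, the morphism $f^-$ is the constant $Q^-$, and $f$ is $gQg^{-1}$. So $f(z_0)=f^-(z_0)$ means $g(0)\in\dot wQ(\C)$. Now $h$ acts on $p_MV_{\omega}$ with weight $\langle\omega,h\rangle$, and on $g(0)p_MV_{\omega}=\dot wp_MV_{\omega}$ with weight $-\langle\omega,h\rangle$. Write $g=\exp(Y)g(0)$ with $Y\in t\,{\rm Lie}(L)[\![t]\!]$. As $J'$ is adapted, $Y$ raises $h$-weights by at most $2$. Hence $p_MY^jg(0)p_M=0$ for $j<\langle\omega,h\rangle$, which proves Claim 2.

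Replace $m_{x_0}$ by $m_{x_0}t^h$. This multiplies \eqref{eqrestrict} at $x_0$ by $t^{-\langle\omega,h\rangle}$. It does not change degrees, since $h$ is a sum of coroots. By Claim 2 we obtain $\F\preceq\F^-$. Finally, the basic bundle $\F^-$ is induced from $\F_{J',\lambda'^-_{J'}}$, so Lemma \ref{lemrestrict}(1) finishes the proof.
\end{proof}

\subsection{Modifications between definite bundles}
The next lemma deals with the case $I=I'$. Its proof uses the reduction to rank one that is standard for orbits on flag varieties, compare \cite{RS}.

\begin{lemma}\label{lemequal}
Let $\lambda,\lambda'\in\Lambda_J$ with $\F_{J,\lambda}\preceq\F_{J,\lambda'}$. Then $\lambda-\lambda'\in\Pi_J$ is represented by an element of $\Omega(\mu)-N_J$.
\end{lemma}
\begin{proof}
For $J$-dominant $\xi$ let $\Gr^J_{\leq\xi}$ and $\Omega_J(\xi)$ be the analogues of $\Gr_{\leq\xi}$ and $\Omega(\xi)$ for $L_J$.

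\smallskip
\noindent{\it Claim.} Let $\lambda_1\in\Pi_J$ and let $x$ be a closed point. For $y$ in a dense subset of $\Gr^J_{\leq\xi}(\C)$, the modification of $\F_{J,\lambda_1}$ by $y$ at $x$ is isomorphic to $\F_{J,\lambda_1+\zeta}$ for some $\zeta\in\Omega_J(\xi)$.
\smallskip

Let $H\supset T_J$ be the automorphism group of $\F_{J,\lambda_1}$. After twisting, we consider modifications of the trivial $H$-bundle. Their class is constant on the orbits of $A=H(X\setminus\{x\})$, and the point $t^{-\zeta}$ gives $\F_{J,\lambda_1+\zeta}$. The group $A$ consists of the fixed points of conjugation on $H(\C[t,t^{-1}])$. Conjugation sends $t$ to $-t^{-1}$ and each root $\alpha$ of $H$ to $-\alpha$. So it preserves the rank one group generated by $u_{\alpha}(\C t^n)$ and $u_{-\alpha}(\C t^{-n})$, and makes its diagonal torus compact. Thus for every affine root $a$, the group $A$ contains the image $A_a$ of ${\rm SU}(2)$ or of ${\rm SU}(1,1)$ in the associated rank one group. In both cases the union of the $A_a$-orbits of the two torus-fixed points is dense in $\PP^1(\C)$.

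Fix an Iwahori subgroup $\mathcal I\subset H(O)$ containing $T_J(O)$. For $w$ in the extended affine Weyl group let $Z_w\subset H(K)/\mathcal I$ be the Schubert variety. We show by induction on the length of $w$ that for all $v$ in this Weyl group, $\bigcup_{w'\leq w}Avw'\mathcal I/\mathcal I$ meets $vZ_w$ in a dense subset. This is clear for length zero. Let $w=sw_1>w_1$, where $s$ is the reflection for a simple affine root $a_s$, and let $a=v(a_s)$. Then $Z_w=\mathcal P_sZ_{w_1}$ for the minimal parahoric subgroup $\mathcal P_s$ attached to $s$. By the above, $A_avZ_{w_1}\cup A_avsZ_{w_1}$ is a dense subset of $vZ_w$, and the induction hypothesis applies. The claim follows by taking $v=1$ and $w$ maximal in $W_Jt^{-\xi}W_J$, and projecting to the affine Grassmannian.

Now let $(l_x)$ and $(l'_x)$ be as in Definition \ref{deflink}. Let $\xi_x$ be $J$-dominant with $l_x'^{-1}l_x\in L_J(O)t^{-\xi_x}L_J(O)$. Condition (2) gives $\langle\omega,\mu_x-\xi_x\rangle\geq0$ for all dominant $\omega$. By condition (1), $\mu_x-\xi_x$ lies in the coroot lattice. Hence $\xi_x\leq\mu_x$.

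The bundle $\F_{J,\lambda}$ is the modification of $\F_{J,\lambda'}$ by a point of the finite product $\prod_x\Gr^J_{\leq\xi_x}$. As it is basic, the points with this property form an open subset. Applying the claim to one factor after the other, we obtain $\F_{J,\lambda}\cong\F_{J,\lambda'+\zeta}$ with $\zeta=\sum_x\zeta_x$ and $\zeta_x\in\Omega_J(\xi_x)$. By Lemma \ref{lemdefinite}, $\zeta$ represents $\lambda-\lambda'$. All $W_J$-conjugates of $\zeta$ are $\leq\sum_x\xi_x\leq\mu$. Since $\Omega(\mu)-N_J$ is $W_J$-stable, it contains $\zeta$ by Lemma \ref{lemcomb}.
\end{proof}

\subsection{The inequality}
In the following theorem we do not assume that the Newton points are dominant.

\begin{thm}\label{thmineq}
Let $\lambda\in\Lambda_I$ and $\lambda'\in\Lambda_{I'}$ with $\F_{I,\lambda}\preceq\F_{I',\lambda'}$, and let $J$ be the common tail of $I$ and $I'$. Then $d=\lambda_J^+-\lambda'^-_J\in\Pi_J$ is represented by an element of $\Omega(\mu)-N_J$.
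\end{thm}
\begin{proof}
We use induction on $|I|+|I'|$. For $I=I'$ this is Lemma \ref{lemequal}. If one of the two sets has a tail adapted to the other, we apply Proposition \ref{propkey}. This changes neither $J$ nor $d$, and we conclude by induction.

By Lemma \ref{lemcases} one case remains. A component $\{\alpha\}$ of one set is properly contained in a component of the other, whose highest root $\theta$ satisfies $\langle\alpha,\theta^{\vee}\rangle=1$. Then $\alpha$ lies in only one of the two cascades. So $\alpha$ is orthogonal to $J$ and fixed by $\sigma_J$, and $\langle\alpha,\cdot\rangle$ is defined on $\Pi_J$.

If $\{\alpha\}$ is a component of $I$, we replace $(I,\lambda)$ by its floor for $I\setminus\{\alpha\}$. If it is a component of $I'$, we replace $(I',\lambda')$ by its ceiling for $I'\setminus\{\alpha\}$. By Lemmas \ref{lemfloor} and \ref{lemrestrict} the relation $\preceq$ is preserved. In both cases $J$ is unchanged and $d$ becomes $d-\alpha^{\vee}$. By induction
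$$d-\alpha^{\vee}=\xi-\delta_1^{\vee}-\dots-\delta_n^{\vee}\quad\text{in }\Pi_J,$$
with $\xi\in\Omega(\mu)$ and $\delta_i\in\Phi^+\setminus\Phi_J$.

By \eqref{eqnewtonpm} we have $\nu_J(d)=\nu_I(\lambda)-\nu_{I'}(\lambda')+\eta(I,I')$. The first two terms are orthogonal to $\alpha\in I\cap I'$. Among the roots contributing to $\eta(I,I')$, only $\alpha$ and $\theta$ have $\alpha$ in their support. Hence $2\langle\alpha,d\rangle=\langle\alpha,\eta(I,I')\rangle\leq3$, and $\langle\alpha,d-\alpha^{\vee}\rangle<0$. So either $\langle\alpha,\xi\rangle<0$, or $\langle\alpha,\delta_i^{\vee}\rangle>0$ for some $i$. In the first case $\xi+\alpha^{\vee}\in\Omega(\mu)$. In the second case $\delta_i^{\vee}-\alpha^{\vee}$ is zero or a positive coroot. It is not a coroot of $L_J$, because $\delta_i$ has connected support and $\alpha$ is orthogonal to $J$. In both cases $d$ has the required form.
\end{proof}

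\section{Closure relations in $\Bun_G$}

\begin{thm}\label{thmmain}
Let $b=b(I,\lambda)$ and $b'=b(I',\lambda')$. Let $J$ be the common tail of $I$ and $I'$, let $d=\lambda_J^+-\lambda'^-_J\in\Pi_J$, and let $\mu$ be dominant. Then the following are equivalent.
\begin{enumerate}
\item Some modification of type $\leq\mu$ of $\E_{b'}$ lies in the closure of $\{b\}$.
\item $d$ is represented by an element of $\Omega(\mu)-N_J$.
\item $d$ is represented by a $J$-dominant cocharacter $\xi\leq\mu$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition \ref{propstart} and Theorem \ref{thmineq} show that (1) implies (2).

Conversely, let $\lambda'^-_J+\xi=\lambda_J^++n$ in $\Pi_J$, with $\xi\in\Omega(\mu)$ and $n\in N_J$. We apply Proposition \ref{propcells}. We have $b'\in S(J,\lambda'^-_J)$, so $\E_{b'}$ has a modification of type $\leq\mu$ in
$$S(J,\lambda'^-_J+\xi)=S(J,\lambda_J^++n)\subseteq\overline{S(J,\lambda_J^+)}\subseteq\overline{S(I,\lambda)}=\overline{\{b\}}.$$

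Every representative of $d$ pairs evenly with the roots in $J$. Since $(1-\sigma_J)X_*(T)$ contains twice the coroot lattice of $L_J$, the set of representatives is $W_J$-stable. Hence (2) and (3) are equivalent by Lemma \ref{lemcomb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
This is the equivalence of (1) and (2) for $\mu=0$.
\end{proof}

For $b=b(I,\lambda)$ let $\nu_b=\nu_I(\lambda)$, and let $\kappa(b)$ be the class of $\lambda$ in the $\sigma$-coinvariants of $\pi_1(G)$. The next corollary compares our criterion with the $p$-adic one.

\begin{cor}\label{cornum}
If $b\leq b'$, then $\kappa(b)=\kappa(b')$ and $\nu_b+\eta(I,I')\leq\nu_{b'}$. The converse holds if $C(I)$ and $C(I')$ are disjoint.
\end{cor}
\begin{proof}
We have $\nu_J(-d)=\nu_{b'}-\nu_b-\eta(I,I')$, and $\sigma_J$ preserves $N_J$. This gives the first assertion. If $J=\emptyset$ and $\kappa(b)=\kappa(b')$, then $-d$ is represented by a sum $\sum n_{\alpha}\alpha^{\vee}$ over representatives of the $\sigma$-orbits in $\Delta$. The inequality says that all $n_{\alpha}$ are non-negative.
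\end{proof}

\begin{proof}[Proof of Corollary \ref{corsplit}]
Here $\sigma_I=w_I$, and $\langle\alpha,(1-w_I)\xi\rangle=2\langle\alpha,\xi\rangle$ for $\alpha\in I$. Since $G$ is adjoint, each class in $\Lambda_I$ has a unique representative $\lambda$ with $\langle\alpha,\lambda\rangle=-1$ for all $\alpha\in I$. Then $\nu_I(\lambda)=2\lambda+2\rho_I^{\vee}$, which gives the parametrization.

In the same way, $-d$ has a unique representative $\zeta$ orthogonal to $J$, and $2\zeta=\nu'-\nu-\eta(I,I')$. If $\zeta\geq0$, Theorem \ref{thmmain}(3) holds for $\mu=0$ and $\xi=-\zeta$. Conversely, if $b\leq b'$, then $\zeta\in N_J+(1-w_J)X_*(T)$ lies in the coroot lattice. As $2\zeta\geq0$ by Corollary \ref{cornum}, we get $\zeta\geq0$.
\end{proof}

\begin{ex}
Let $G$ be split of type $E_8$. The constant bundle with compact automorphism group is $(\Delta,0)$. In terms of the simple coroots in Bourbaki's numbering, $\frac12\eta_{\Delta/\emptyset}=(2,4,5,7,6,4,3,1)$. So this bundle specializes to $b(\emptyset,\lambda')$ if and only if $\lambda'\geq(2,4,5,7,6,4,3,1)$. This fails for the highest coroot $\lambda'=(2,3,4,6,5,4,3,2)$, although the Kottwitz points agree and the Newton points differ by a strictly positive combination of all simple coroots.
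\end{ex}

\begin{ex}\label{exunitary}
Let $G$ be a quasi-split unitary group in $n$ variables. The Levi subgroups of compact type are the $(\Res\mathbb G_m)^m\times{\rm U}_r$ with $2m+r=n$. A definite ${\rm U}_r$-bundle is a definite hermitian space, of signature $s=\pm r$. Thus $B(G)$ consists of the pairs $(a;s)$ with $a=(a_1\geq\dots\geq a_m\geq0)\in\Z^m$ and $2m+|s|=n$. We extend $a$ by zeros and write $|a|=\sum a_i$. Then $(a;s)\leq(a';s')$ if and only if
\begin{equation}\label{equnitary}
\sum_{i\leq j}a_i\leq\sum_{i\leq j}a'_i\ \text{ for all }j,\qquad\text{and}\qquad|a'|-|a|-\tfrac12|s-s'|\in2\Z_{\geq0}.
\end{equation}

Indeed, $J$ corresponds to $r_0=\min(|s|,|s'|)$, and $\Pi_J=\Z^{m_0}\times(\Z/2)^{r_0}$ with $2m_0+r_0=n$. The image of $N_J$ consists of the $(v,\epsilon)$ such that all partial sums of $v$ are non-negative and $\sum v_i$ exceeds the number of non-zero entries of $\epsilon$ by an element of $2\Z_{\geq0}$. Ceilings and floors append entries $1$ and $-1$ to $a$, and preserve the sign of the remaining definite space. So $-d=(v,\epsilon)$, where $\epsilon$ has $r_0$ non-zero entries if $ss'<0$ and none otherwise. The condition on $\sum v_i$ is the second condition in \eqref{equnitary}. In the appended range the entries of $v$ are either non-increasing or all negative. So the partial sums in this range are non-negative as soon as they are so at both ends. This gives \eqref{equnitary}.
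\end{ex}

\section{Newton strata in affine Schubert cells}

\begin{proof}[Proof of Theorem \ref{thm2}]
Since $b_0$ is basic, the morphism $\Spec\R\rightarrow\Bun_G$ that it defines is smooth. So is the morphism $\Res\Gr_{\mu}\rightarrow\Bun_G$ given by $y\mapsto(\E_{b_0})_y$, because both projections from the Hecke stack are smooth. Hence $\Gr_{\mu}(\C)\rightarrow B(G)$ is open and continuous. This proves the assertion on closures.

By Theorem \ref{thmmain} for $b'=b_0$, (1) implies (2). Assume (2). By the same theorem there is a dominant $\mu'\leq\mu$ such that the image of $\Gr_{\mu'}$ meets the closure of $\{b\}$. This image is open, so it contains $b$. Let $\mu^*$ be the dominant conjugate of $-\mu$. Then $\E_{b_0}$ is a modification of $\E_b$ of type $\leq\mu^*$. As $\{b_0\}$ is open, the points $y\in\Gr_{\leq\mu^*}$ with $(\E_b)_y\cong\E_{b_0}$ form a non-empty open subset. It meets the dense subset $\Gr_{\mu^*}$. Inverting such a modification, we obtain a point of $\Gr^b_{\mu,b_0}$.
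\end{proof}

\begin{remark}
For the trivial bundle $b_0$, the Newton strata are the intersections of $\Gr_{\mu}$ with the orbits of $G(X\setminus\{\infty\})$, the twisted real polynomial loop group of \cite{CY1}. So Theorems \ref{thm1} and \ref{thm2} give the closure order of these orbits on the affine Grassmannian, and determine which Schubert cells they meet. For a non-basic bundle, Theorem \ref{thmmain} describes the generizations of its modifications of type $\leq\mu$. It does not determine the set of these modifications itself.
\end{remark}

\end{document}
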